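\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}

\title{An exact infinite Sperner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can $|\cF\cap 2^{[n]}|$ be, simultaneously for all $n$, if $\cF\subset 2^{\N}$ is an antichain? Sudakov, Tomon and Wagner determined the growth rate up to a polylogarithmic factor, and Balister, Powierski, Scott and Tan determined it up to a constant factor under regularity assumptions. We solve the problem exactly. We describe an explicit class of antichains such that every antichain is matched or beaten, for all $n$ at once, by a member of this class. Moreover, given an arbitrary sequence $(g_n)$, there is an antichain with $|\cF\cap 2^{[n]}|\geq g_n$ for every $n$ if and only if a simple greedy algorithm never fails. As an application, we show that along the $k$-th powers the threshold for the growth of an antichain is $2^n/(n^{(k+1)/(2k)}\log n)$.
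\end{abstract}

\section{Introduction}

Many extremal problems on $[n]=\{1,\dots,n\}$ have an infinite counterpart, in which a single structure on $\N$ is required to be large in every initial interval. The optimal structures for different values of $n$ usually do not fit together, so one has to understand the trade-off between them. In this paper we determine this trade-off for antichains, that is, for families in which no set contains another.

For $\cF\subset 2^{\N}$, write $f_n(\cF)=|\cF\cap 2^{[n]}|$. Call a sequence $(g_n)_{n\geq 1}$ of nonnegative reals \emph{attainable} if some antichain $\cF$ satisfies $f_n(\cF)\geq g_n$ for every $n$. By Sperner's theorem~\cite{sperner}, an attainable sequence has $g_n\leq\binom{n}{\lfloor n/2\rfloor}$. Sudakov, Tomon and Wagner~\cite{STW} deduced from Kraft's inequality~\cite{kraft} that it also has $\sum_n g_n2^{-n}\leq 2$. In the other direction, their main theorem gives an antichain with $f_n(\cF)=\Omega(2^n/(n\log^{46}n))$, and they asked whether $46$ can be replaced by $1+\varepsilon$. Balister, Powierski, Scott and Tan~\cite{BPST} showed that it can. They proved that a sequence of integers vanishing before $n_0$ is attainable whenever
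$$g_{n_0}=1,\qquad g_n\leq g_{n+1}\leq 2g_n\ \text{ for } n\geq n_0,\qquad\text{and}\qquad \sum_n \frac{g_n}{2^n}\leq \frac14 .$$

We characterise all attainable sequences, with no regularity assumption and no loss in the constant. Define the \emph{weight} of a finite set $A\subset\N$ by
$$w(A)=\sum_{i\in A}(1+2^{-i}),$$
and note that distinct sets have distinct weights. A \emph{barrier} is a nondecreasing sequence $b=(b_1,b_2,\dots)$ of nonnegative reals. Given a barrier, let
$$\cF(b)=\bigcup_{n\geq 1}\big\{A:\ \max A=n,\ \ w(A)>b_n,\ \ w(A\cap[i])\leq b_i\text{ for } 1\leq i<n\big\}.$$
The idea of stopping a walk when it first crosses a curve comes from~\cite{STW}. Our main result says that once ties are broken by the terms $2^{-i}$, no other construction can do better.

\begin{theorem}\label{thm:main}
Each family $\cF(b)$ is an antichain. For every antichain $\cF\subset 2^{\N}$ there is a barrier $b$ such that
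$$\big|\cF\cap 2^{[n]}\big|\leq \big|\cF(b)\cap 2^{[n]}\big|\qquad\text{for all } n\geq 1.$$
\end{theorem}

A suitable barrier is found by the following \emph{greedy algorithm}, whose input is a sequence $(g_n)$. Put $\max\emptyset=0$ and $\cD_0=\{\emptyset\}$. In step $n$, list the members $A_1,A_2,\dots$ of
$$\cP_n=\{A\subset[n]: A\cap[n-1]\in\cD_{n-1}\}$$
in order of increasing weight, take the largest $q$ with $1\leq q\leq|\cP_n|$ and
\begin{equation}\label{eq:greedy}
1+\sum_{i=1}^{q}\,(n-1-\max A_i)\geq g_n,
\end{equation}
and put $\cD_n=\{A_1,\dots,A_q\}$. If there is no such $q$, the algorithm \emph{fails}.

\begin{theorem}\label{thm:greedy}
A sequence $(g_n)$ is attainable if and only if the greedy algorithm never fails. Given integers $g_1,\dots,g_N\geq 0$ in binary, one can decide in polynomial time whether $(g_1,\dots,g_N,0,0,\dots)$ is attainable.
\end{theorem}

This may be compared with the theorem of Clements~\cite{clements} and of Daykin, Godfrey and Hilton~\cite{DGH}, which describes, also by a greedy construction, how many sets of each \emph{size} an antichain can have.

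The criterion can be analysed in situations where the bounds of Sperner and Kraft are both far from the truth. As an example, suppose that the antichain has to be large only along a subsequence.

\begin{theorem}\label{thm:sparse}
Let $0=n_0<n_1<\cdots$ be integers whose gaps $\ell_j=n_j-n_{j-1}$ are nondecreasing and satisfy $\ell_{2j}\leq K\ell_j$ for some constant $K$.
\begin{enumerate}
\item[(i)] Every antichain $\cF$ satisfies $\sum_{j\geq1}\sqrt{\ell_j}\,f_{n_j}(\cF)\,2^{-n_j}=O(K^{3/2})$.
\item[(ii)] If $\gamma_1\geq\gamma_2\geq\dots\geq0$ and $\sum_j\sqrt{\ell_j}\,\gamma_j<\infty$, then there is an antichain $\cF$ with $f_{n_j}(\cF)\geq\gamma_j2^{n_j}$ for all large $j$.
\end{enumerate}
\end{theorem}

In particular, for a positive integer $k$, there is an antichain with
$$f_n(\cF)=\Omega\left(\frac{2^n}{n^{(k+1)/(2k)}\log^s n}\right)\qquad\text{as $n$ runs through the $k$-th powers}$$
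if and only if $s>1$. The case $k=1$ is the threshold established in~\cite{STW,BPST}.

Our main tool is an isoperimetric inequality, proved in Section~\ref{sec:iso}. The upper bound in Theorem~\ref{thm:greedy} follows in Section~\ref{sec:upper}, and the construction in Section~\ref{sec:constr} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:greedy}. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}, and Section~\ref{sec:concl} contains some open problems.

\section{Initial segments have the largest boundary}\label{sec:iso}

An antichain is the family of minimal sets outside a downset. In this section we show that, among the downsets of a given size in $\cP_n$, the one formed by the lightest sets has the most such minimal sets. When $\cP_n=2^{[n]}$ this is a version, for shadows, of Harper's theorem~\cite{harper}, and we use the classical method of compressing sections (see~\cite{bollobas}). Analogous statements for a single level are known in commutative algebra, where Macaulay-type theorems are carried through the operations of adding a variable and factoring out a lexicographic ideal; see Shakin~\cite{shakin}, Mermin and Peeva~\cite{MP}, and Caviglia and Kummini~\cite{CK}. For us only the total size of the downset is fixed, and the argument below is self-contained.

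Write $A\prec B$ if $w(A)<w(B)$. Smaller sets come first in this order, and $\{a_1<\dots<a_k\}$ precedes $\{a'_1<\dots<a'_k\}$ if $a_i>a'_i$ at the first index where they differ. An \emph{initial segment} of a family consists of its first $q$ members, for some $q\geq0$. The \emph{parent} of a nonempty set $A$ is $p(A)=A\setminus\{\max A\}$, and $A$ is a \emph{child} of $p(A)$. Two facts are immediate from the description of the order.
\begin{enumerate}
\item[(O1)] If $A\preceq B$ are nonempty, then $p(A)\preceq p(B)$.
\item[(O2)] If $\emptyset\neq A\subset[n-1]$, then the immediate predecessor of $A$ in $2^{[n]}$ is obtained by increasing the largest element of $A$ by one.
\end{enumerate}

Each family below comes with a ground set $[n]$. For a possibly empty downset $\cE\subset2^{[n]}$, let $\cE^+$ consist of the subsets of $[n]$ all of whose proper subsets lie in $\cE$. Thus
$$m(\cE):=|\cE^+|-|\cE|$$
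is the number of minimal members of $2^{[n]}\setminus\cE$. For a downset $\cD\subset2^{[n]}$, let
$$\cD'=\{A\subset[n+1]:A\cap[n]\in\cD\}.$$
The \emph{sections} of a family $\cE\subset2^{[n+1]}$ are the following families on the ground set $[n]$:
$$\cE_0=\cE\cap2^{[n]},\qquad \cE_1=\{A\subset[n]:A\cup\{n+1\}\in\cE\}.$$
We abbreviate $(\cE_i)^+$ to $\cE_i^+$. If $\cE\subset\cD'$ is a downset, then $\cE_1\subset\cE_0\subset\cD$, and the sections of $\cE^+$ are $\cE_0^+$ and $\cE_1^+\cap\cE_0$. Hence
\begin{equation}\label{eq:sections}
|\cE^+|=|\cE_0^+|+|\cE_1^+\cap\cE_0|,\qquad |\cE^+\cap\cD'|=|\cE_0^+\cap\cD|+|\cE_1^+\cap\cE_0|.
\end{equation}

A downset $\cD\subset 2^{[n]}$ is \emph{shifted} if $(A\setminus\{i\})\cup\{j\}\in\cD$ whenever $A\in\cD$, $i\in A$, $j\notin A$ and $i<j\leq n$. In this case $\cD'$ and all initial segments of $\cD$ are shifted downsets as well. In particular, the families $\cP_n$ and $\cD_n$ are shifted downsets.

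\begin{lemma}\label{lem:children}
Let $\cI$ be an initial segment of a shifted downset $\cD\subset2^{[n]}$. Then $\cI^+$ consists of $\emptyset$ and the children in $2^{[n]}$ of the members of $\cI$. Moreover, $\cI^+\cap\cD$ is an initial segment of $\cD$, and
$$m(\cI)=1+\sum_{A\in\cI}(n-1-\max A).$$
\end{lemma}

\begin{proof}
If $\emptyset\neq A\in\cI^+$, then $p(A)\in\cI$. Conversely, let $p(A)\in\cI$. For $i\in p(A)$, the set $A\setminus\{i\}$ arises from $p(A)$ by replacing $i$ with $\max A$, so it lies in $\cI$. Thus $A\in\cI^+$. The second assertion now follows from (O1), and the third holds because $A$ has $n-\max A$ children.
\end{proof}

So condition~\eqref{eq:greedy} says that $m(\{A_1,\dots,A_q\})\geq g_n$. In particular, if $g_n=0$ then $\cD_n=\cP_n$. Also, if the sections $\cJ_1\subset\cJ_0$ of a family $\cJ$ are initial segments of a shifted downset $\cD$, then $\cJ$ is a downset and
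\begin{equation}\label{eq:min}
|\cJ_1^+\cap\cJ_0|=\min\big\{|\cJ_1^+\cap\cD|,\,|\cJ_0|\big\}.
\end{equation}

Let $\cC,\cD\subset2^{[n]}$ be downsets, with $\cD$ shifted. Say that $\cD$ \emph{dominates} $\cC$ if $|\cC|\leq|\cD|$ and, for every downset $\cE\subset\cC$, the initial segment $\cI$ of $\cD$ of size $|\cE|$ satisfies
\begin{equation}\label{eq:dom}
|\cE^+|\leq|\cI^+|\qquad\text{and}\qquad|\cE^+\cap\cC|\leq|\cI^+\cap\cD|.
\end{equation}
A shifted downset is \emph{good} if it dominates itself.

\begin{proposition}\label{prop:good}
Every family $\cP_n$ produced by the greedy algorithm is good.
\end{proposition}

We need three lemmas for the proof.

\begin{lemma}\label{lem:compress}
Suppose that $\cD$ dominates $\cC$. Let $\cE\subset\cC'$ be a downset, and let $\cJ\subset\cD'$ be the downset whose sections are the initial segments of $\cD$ of sizes $|\cE_0|$ and $|\cE_1|$. Then $|\cE^+|\leq|\cJ^+|$ and $|\cE^+\cap\cC'|\leq|\cJ^+\cap\cD'|$.
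\end{lemma}

\begin{proof}
By~\eqref{eq:dom} and~\eqref{eq:min},
$$|\cE_1^+\cap\cE_0|\leq\min\{|\cE_1^+\cap\cC|,|\cE_0|\}\leq\min\{|\cJ_1^+\cap\cD|,|\cJ_0|\}=|\cJ_1^+\cap\cJ_0|.$$
Now apply~\eqref{eq:dom} to $\cE_0$ and use~\eqref{eq:sections}.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\cD\subset2^{[n-2]}$ be a shifted downset. If $\cD'$ is good, then so is $\cD''$.
\end{lemma}

\begin{proof}
Let $\cE\subset\cD''$ be a downset, and let $\cI$ be the initial segment of $\cD''$ of the same size. Consider two operations on $\cE$: replacing its sections by initial segments of $\cD'$ of the same sizes, and exchanging the elements $n-1$ and $n$ of the ground set. Both produce a downset in $\cD''$ of the same size, and neither decreases $|\cE^+|$ or $|\cE^+\cap\cD''|$. This follows from Lemma~\ref{lem:compress} for the first operation and from the symmetry of $\cD''$ for the second. We may therefore assume that neither operation decreases $\sum_{A\in\cE}w(A)$. Then the following hold.
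\begin{enumerate}
\item[(a)] Both sections of $\cE$ are initial segments of $\cD'$.
\item[(b)] If $A\in\cD$ and $A\cup\{n-1\}\in\cE$, then $A\cup\{n\}\in\cE$.
\end{enumerate}
Here (a) is clear. It implies that $\{A\in\cD:A\cup\{n-1\}\in\cE\}$ and $\{A\in\cD:A\cup\{n\}\in\cE\}$ are initial segments of $\cD$. If the first were longer than the second, the exchange would decrease the total weight. This gives (b).

Fix $X\in\cD''\setminus\cE$. We claim that every $Y\in\cE_0$ precedes $X$. Otherwise, let $Y$ be the first member of $\cE_0$ with $X\prec Y$. Then $Y\neq\emptyset$, and $n\in X$ by (a). Let $Z$ be obtained from $Y$ by increasing its largest element by one, so that $X\preceq Z\prec Y$ by (O2). If $\max Y\leq n-2$, then $Z\in\cD'$, so $Z\in\cE_0$ by (a). In particular $Z\neq X$, which contradicts the choice of $Y$. If $\max Y=n-1$, then $Z\in\cE$ by (b). As both $X$ and $Z$ contain $n$, (a) gives $X\in\cE$, again a contradiction.

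Thus all predecessors in $\cD''$ of a member of $\cE_0$ belong to $\cE$, and so $\cE_0\subset\cI$. Every nonempty member of $\cE^+$ has its parent in $\cE_0$. Hence $\cE^+\subset\cI^+$ by Lemma~\ref{lem:children}, which gives both required inequalities.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\cP\subset2^{[n]}$ and $\cP'$ be good, and let $\cD$ be an initial segment of $\cP$. Then $\cD'$ is good.
\end{lemma}

\begin{proof}
Let $\cE\subset\cD'$ be a downset, and let $\cI$ be the initial segment of $\cD'$ of the same size. If $\cI_0=\cD$, then $\cE_0\subset\cI$, so $\cE^+\subset\cI^+$ as above. Otherwise, pick $X\in\cD\setminus\cI$. All members of $\cI$ precede $X$, and every $Y\in\cP'$ with $Y\prec X$ lies in $\cD'$, because $Y\cap[n]\prec X$. Hence $\cI$ is also an initial segment of $\cP'$, and therefore
$$|\cE^+|\leq|\cI^+|\qquad\text{and}\qquad|\cE^+\cap\cD'|\leq|\cE^+\cap\cP'|\leq|\cI^+\cap\cP'|.$$
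If $\cI_0^+\cap\cP\subset\cD$, then $|\cI^+\cap\cP'|=|\cI^+\cap\cD'|$ by~\eqref{eq:sections}, and we are done.

In the remaining case $\cD\subset\cI_0^+$, since both $\cD$ and $\cI_0^+\cap\cP$ are initial segments of $\cP$. By Lemma~\ref{lem:children}, exactly $|\cI_0|$ members of $\cI^+$ contain $n+1$, so $|\cI^+\cap\cD'|=|\cD|+|\cI_0|$. By~\eqref{eq:sections}, it now suffices to show that $|\cE_1^+\cap\cE_0|\leq|\cI_0|$. This is clear if $|\cE_0|\leq|\cI_0|$, so we may assume that $|\cE_1|<|\cI_1|$. Let $\cK$ be the initial segment of $\cP$ of size $|\cE_1|$, and pick $Z\in\cI_1\setminus\cK$. Each member of $\cK^+\cap\cP$ is empty or has a parent preceding $Z$. By (O1) it precedes $Z\cup\{n+1\}\in\cI$, so it belongs to $\cI_0$. As $\cP$ is good, we conclude that
$$|\cE_1^+\cap\cE_0|\leq|\cE_1^+\cap\cP|\leq|\cK^+\cap\cP|\leq|\cI_0|,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
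The family $\cP_1=2^{[1]}$ is good, since all its downsets are initial segments. If $\cP_n=\cD_{n-1}'$ is good, then $\cP_n'$ is good by Lemma~\ref{lem:extend}, and so $\cP_{n+1}=\cD_n'$ is good by Lemma~\ref{lem:cut}.
\end{proof}

\section{No antichain beats the greedy algorithm}\label{sec:upper}

\begin{proposition}\label{prop:upper}
If $(g_n)$ is attainable, then the greedy algorithm never fails.
\end{proposition}

\begin{proof}
Let $\cF$ be an antichain with $f_n(\cF)\geq g_n$ for all $n$. We may assume that $\emptyset\notin\cF$, as $\{\emptyset\}$ can be replaced by $\{\{1\}\}$. Let $\cC_n$ be the downset of subsets of $[n]$ that contain no member of $\cF$. The minimal members of $2^{[n]}\setminus\cC_n$ form the family $\cF\cap2^{[n]}$, so $m(\cC_n)\geq g_n$. Also, $\emptyset\in\cC_n\subset\cC_{n-1}'$.

We show by induction that $\cD_n$ is defined and dominates $\cC_n$. This is trivial for $n=0$. If $\cD_{n-1}$ dominates $\cC_{n-1}$, then Lemma~\ref{lem:compress} followed by Proposition~\ref{prop:good} shows that $\cP_n$ dominates $\cC_{n-1}'$. In particular, the initial segment $\cK$ of $\cP_n$ of size $|\cC_n|$ has $m(\cK)\geq m(\cC_n)\geq g_n$. So step $n$ succeeds, and $|\cD_n|\geq|\cC_n|$.

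Now let $\cE\subset\cC_n$ be a downset, and let $\cI$ be the initial segment of $\cD_n$ of the same size. It is also an initial segment of $\cP_n$, so $|\cE^+|\leq|\cI^+|$ and
$$|\cE^+\cap\cC_n|\leq\min\{|\cE^+\cap\cC_{n-1}'|,|\cC_n|\}\leq\min\{|\cI^+\cap\cP_n|,|\cD_n|\}=|\cI^+\cap\cD_n|,$$
where the equality comes from Lemma~\ref{lem:children}. This completes the induction.
\end{proof}

\section{Constructing optimal infinite antichains}\label{sec:constr}

Step $n$ of the algorithm produces an antichain $\cD_n^+\setminus\cD_n$ of size at least $g_n$. These antichains need not be nested, because a later step may discard members of $\cD_n$. We will see that this can only help.

\begin{proposition}\label{prop:lower}
If the greedy algorithm never fails, then there is a barrier $b$ with $f_n(\cF(b))\geq g_n$ for all $n$.
\end{proposition}

\begin{proof}
Call an initial segment $\cI$ of $\cD_n$ an \emph{$n$-record} if $m(\cI)\geq m(\cK)$ for every initial segment $\cK$ of $\cP_n$ containing $\cI$. By the choice of $q$ in~\eqref{eq:greedy}, $\cD_n$ is an $n$-record. Moreover, every $n$-record $\cI$ has $m(\cI)\geq m(\cD_n)\geq g_n$.

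\begin{claim}\label{claim:record}
If $n\geq1$ and $\cI$ is an $(n+1)$-record, then $\cI_0$ is an $n$-record.
\end{claim}

\begin{proof}
Clearly $\cI_0$ is an initial segment of $\cD_n$. As $\cD_n$ is an $n$-record, it suffices to prove $m(\cK)\leq m(\cI_0)$ for initial segments $\cK$ with $\cI_0\subset\cK\subset\cD_n$. Let $\cE\subset\cP_{n+1}$ be the downset with sections $\cK$ and $\cI_1$. Since $|\cE|\geq|\cI|$, $\cP_{n+1}$ is good and $\cI$ is a record, we have $m(\cE)\leq m(\cI)$. On the other hand,~\eqref{eq:sections} gives
$$m(\cE)-m(\cI)=m(\cK)-m(\cI_0)+|\cI_1^+\cap\cK|-|\cI_1^+\cap\cI_0|\geq m(\cK)-m(\cI_0),$$
and the claim follows.
\end{proof}

Let $\beta_n$ be the largest weight of a member of $\cD_n$, and put $b_n=\inf_{j\geq n}\beta_j$. Then $b$ is a barrier, and
$$\cD_N=\{A\subset[N]:w(A\cap[i])\leq\beta_i\text{ for }1\leq i\leq N\}.$$
Fix $n$. The finite families $\cD_N\cap2^{[n]}$, $N\geq n$, decrease with $N$. As $w(A\cap[i])$ is nondecreasing in $i$, they are eventually equal to
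$$\cL=\{A\subset[n]:w(A\cap[i])\leq b_i\text{ for all }i\geq1\}.$$
Applying Claim~\ref{claim:record} repeatedly, starting from $\cD_N$ for a large $N$, shows that $\cL$ is an $n$-record. Hence $m(\cL)\geq g_n$.

Let $A$ be a minimal member of $2^{[n]}\setminus\cL$. Then $A\neq\emptyset$, and minimality gives $w(A\cap[i])\leq b_i$ for $i<\max A$. So there is some $i\geq\max A$ with $w(A)>b_i\geq b_{\max A}$, which means that $A\in\cF(b)$. Therefore $f_n(\cF(b))\geq m(\cL)\geq g_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A\subsetneq B$ are members of $\cF(b)$, and let $n=\max A$. If $n<\max B$, then $w(A)\leq w(B\cap[n])\leq b_n$. If $n=\max B$, then $B\setminus A$ contains an element smaller, and thus heavier, than $n$, so $w(A)<w(B\cap[n-1])\leq b_{n-1}\leq b_n$. Both cases contradict $w(A)>b_n$, so $\cF(b)$ is an antichain. The second statement follows from Propositions~\ref{prop:upper} and~\ref{prop:lower} with $g_n=f_n(\cF)$.
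\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
The equivalence follows from the same two propositions, since $\cF(b)$ is an antichain. For the running time, it is enough to carry out step $n$ in polynomial time, computing $\beta_n$ from $\beta_1,\dots,\beta_{n-1}$ and $g_n$.

For $0\leq t,k\leq n$ and $X\subset[t]$, consider the \emph{block}
$$\cB(t,X,k)=\{A\in\cP_n:A\cap[t]=X,\ |A|=k\}.$$
The ordered list $\cP_n$ is the concatenation of the blocks $\cB(0,\emptyset,k)$. For $t<n$, the block $\cB(t,X,k)$ consists of $\cB(t+1,X,k)$ followed by $\cB(t+1,X\cup\{t+1\},k)$.

The block is empty unless $X\in\cP_n$. If $X\in\cP_n$ and $Y\subset[n]\setminus[t]$, then $X\cup Y\in\cP_n$ if and only if $w(X)+w(Y\cap[i])\leq\beta_i$ for all $t<i<n$. Here $w(X)$ is a multiple of $2^{-t}$, while the fractional part of $w(Y\cap[i])$ is less than $2^{-t}$. So these conditions depend on $X$ only through the position of $w(X)$ (less, equal or greater) relative to the $O(n^2)$ numbers $2^{-t}\lfloor2^t\beta_i\rfloor-j$, where $i<n$ and $0\leq j\leq n$. Define the \emph{type} of the block to be this position together with $t,k,|X|$ and $\max X$.

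There are polynomially many types, and the type determines the list of the numbers $n-1-\max A$ over the block. Using the splitting above, we can compute the sum and the largest nonempty prefix sum of these lists recursively, treating each type only once. The last set at which~\eqref{eq:greedy} holds, if there is one, is then found by descending through the blocks.
\end{proof}

\section{Growth along a subsequence}\label{sec:sparse}

In this section we run the greedy algorithm on sequences that vanish outside $\{n_1,n_2,\dots\}$. Sets are then discarded only in the steps $n_j$, so $\cP_{n_j}=\{A\subset[n_j]:A\cap[n_{j-1}]\in\cD_{n_{j-1}}\}$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(i)]
Take $g_{n_j}=f_{n_j}(\cF)$, so that the algorithm never fails. For $j\geq1$ and $k\in\mathbb{Z}$, let $2^{n_j}W_j(k)$ and $2^{n_j}U_j(k)$ be the numbers of $k$-element sets in $\cP_{n_j}$ and in $\cP_{n_j}\setminus\cD_{n_j}$, respectively. Let
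$$\mu_j=\sum_kU_j(k)=2^{-n_{j-1}}|\cD_{n_{j-1}}|-2^{-n_j}|\cD_{n_j}|,$$
so that $\sum_{j\geq1}\mu_j\leq1$, and put $\mu_0=1$. Writing $B_t(k)=2^{-t}\binom tk$ and $*$ for convolution, we have $W_1=B_{n_1}$ and $W_{j+1}=(W_j-U_j)*B_{\ell_{j+1}}$. Hence
$$W_j=B_{n_j}-\sum_{1\leq i<j}U_i*B_{n_j-n_i}.$$
By Fourier inversion, the second differences of $B_t$ have absolute value at most
$$\frac1{2\pi}\int_{-\pi}^{\pi}\theta^2\cos^t(\theta/2)\,d\theta\leq\frac1{2\pi}\int_{-\infty}^{\infty}\theta^2e^{-t\theta^2/8}\,d\theta\leq4t^{-3/2}.$$
So those of $W_j$ have absolute value at most $\eta_j:=4\sum_{0\leq i<j}\mu_i(n_j-n_i)^{-3/2}$. The expression $W_j(k)-2W_j(k+s)+W_j(k+2s)$ is a sum of $s^2$ second differences, and $W_j\geq0$. Therefore
\begin{equation}\label{eq:smooth}
W_j(k)\leq2W_j(k+s)+s^2\eta_j\qquad\text{for all $k$ and all }s\geq1.
\end{equation}

Put $x_j=2^{-n_j}m(\cD_{n_j})$, so that $x_0=0$ and $x_j\geq2^{-n_j}f_{n_j}(\cF)$ for $j\geq1$. Let $A$ be a minimal subset of $[n_j]$ outside $\cD_{n_j}$. If $A\notin\cP_{n_j}$, then by minimality $A$ is a minimal subset of $[n_{j-1}]$ outside $\cD_{n_{j-1}}$. If $A\in\cP_{n_j}$, then $|A|\in\{k,k+1\}$, where $k$ is the size of the first member of $\cP_{n_j}\setminus\cD_{n_j}$. All members of $\cP_{n_j}$ with more than $k$ elements are discarded. So averaging~\eqref{eq:smooth} over $1\leq s\leq\lceil\sqrt{\ell_j}\rceil$ bounds each of $W_j(k)$ and $W_j(k+1)$ by $2\mu_j/\sqrt{\ell_j}+4\ell_j\eta_j$. Using $\sqrt{\ell_j}\,2^{-\ell_j}\leq1/2$, we obtain
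\begin{equation}\label{eq:rec}
\sqrt{\ell_j}\,x_j\leq\tfrac12x_{j-1}+4\mu_j+8\ell_j^{3/2}\eta_j.
\end{equation}

For $0\leq i<j$, at least half of the integers $t\in(i,j]$ satisfy $2t\geq j$, and hence $\ell_t\geq\ell_j/K$. Thus $n_j-n_i\geq(j-i)\ell_j/(2K)$, and
$$\sum_{j\geq1}\ell_j^{3/2}\eta_j\leq4(2K)^{3/2}\sum_{i\geq0}\mu_i\sum_{j>i}(j-i)^{-3/2}=O(K^{3/2}).$$
Now sum~\eqref{eq:rec} over $1\leq j\leq J$, absorb the terms $\frac12x_{j-1}$ into the left-hand side, and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(ii)]
Since $\sum_j\sqrt{\ell_j}\,n_j^{-2}<\infty$, we may assume that $\gamma_j\geq n_j^{-2}$. Put $\rho_j=2\gamma_j$ and $L_j=\rho_j\sqrt{\ell_j}$. Let $j_0$ be large, set $g_{n_j}=\gamma_j2^{n_j}$ for $j>j_0$, and set all other $g_n$ to zero. As $n_j\leq(K+1)n_{j-1}$ for $j\geq2$, we may assume that
\begin{equation}\label{eq:large}
\sum_{j>j_0}6L_j\leq\frac18\qquad\text{and}\qquad\frac{\rho_j}{\sqrt{\ell_j}}\geq2^{-n_{j-1}}\quad\text{for all }j>j_0.
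\end{equation}
By Theorem~\ref{thm:greedy}, it suffices to show that the algorithm never fails.

Let $\cI$ be the initial segment of $\cP_n$ of size $q$. Define $v_n(q)=|\cI^+\cap\cP_n|-q$ and, if $q\leq|\cD_n|$, define $u_n(q)=|\cI^+\cap\cD_n|-q$. Both are nonnegative, $m(\cI)\geq v_n(q)$, and Lemma~\ref{lem:children} gives
\begin{equation}\label{eq:u}
u_n(q)=\min\{v_n(q),|\cD_n|-q\}.
\end{equation}
By Proposition~\ref{prop:good},~\eqref{eq:sections} and~\eqref{eq:min},
\begin{equation}\label{eq:v}
v_{n+1}(q_0+q_1)\geq u_n(q_0)+\min\{u_n(q_1),q_0-q_1\}\qquad\text{for }0\leq q_1\leq q_0\leq|\cD_n|.
\end{equation}
We compare $u_n$ and $v_n$ with the functions
$$\psi_{\rho,\ell,R}(y)=\rho\big(1-e^{-(R-y)/L}-e^{-(R+y)/L}\big),\qquad\text{where }L=\rho\sqrt\ell.$$
Say that $u_n$ or $v_n$ is \emph{$(\rho,\ell,R)$-large} if, at every integer $q=2^n(\frac12+y)$ with $|y|\leq R$, it is defined and at least $2^n\psi_{\rho,\ell,R}(y)$.

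\begin{claim}\label{claim:step}
Let $\ell\geq1$, $\rho/\sqrt\ell\geq2^{-n}$ and $R^*=R-2L/\ell$. If $u_n$ is $(\rho,\ell,R)$-large, then $v_{n+1}$ is $(\rho,\ell,R^*)$-large.
\end{claim}

\begin{proof}
Let $q=2^{n+1}(\frac12+y)$ be an integer with $|y|\leq R^*$, and let $z=\max\{\psi_{\rho,\ell,R^*}(y),0\}$. Then $z\leq\rho$ and $z\leq\rho(R^*-|y|)/L\leq R^*-|y|$. Choose $\delta\in[z,z+2^{-n}]$ such that
$$q_0=2^n(\tfrac12+y+\delta)\qquad\text{and}\qquad q_1=2^n(\tfrac12+y-\delta)$$
are integers. Then $|y|+\delta\leq R^*+2^{-n}\leq R$. Also $\delta\leq2\rho$, so $\cosh(\delta/L)\leq e^{\delta^2/(2L^2)}\leq e^{2/\ell}$. Hence
$$u_n(q_0)+u_n(q_1)\geq2^{n+1}\rho\Big(1-\cosh(\delta/L)\big(e^{-(R-y)/L}+e^{-(R+y)/L}\big)\Big)\geq2^{n+1}\psi_{\rho,\ell,R^*}(y).$$
As $q_0-q_1\geq2^{n+1}z$ too, the claim follows from~\eqref{eq:v}.
\end{proof}

Let $R_j=\frac14-\sum_{j_0<i\leq j}6L_i$, so $R_j\geq\frac18$. We prove by induction on $j\geq j_0$ that the first $n_j$ steps succeed and that $u_{n_j}$ is $(\rho_{j+1},\ell_{j+1},R_j)$-large.

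For the base case let $r=n_{j_0}$, so that $\cD_r=2^{[r]}$. Let $\cI$ be an initial segment of size $q\in[2^r/4,3\cdot2^r/4]$, and let $k$ be the size of the first set outside it. By Chebyshev's inequality, $|k-r/2|\leq\sqrt r$. If no $k$-set in $\cI$ contains $1$, then all $k$-sets containing $1$ lie in $\cI^+\setminus\cI$. Otherwise $\cI$ includes all $k$-sets avoiding $1$, and all $(k+1)$-sets avoiding $1$ lie in $\cI^+\setminus\cI$. Thus
$$u_r(q)\geq\min\left\{\binom{r-1}{k-1},\binom{r-1}{k+1}\right\}=\Omega\left(\frac{2^r}{\sqrt r}\right).$$
Since $\gamma_j$ decreases to zero and $\sum_i\gamma_i\sqrt{\ell_i}$ converges, $\gamma_j\sqrt{n_j}\leq\sum_{i\leq j}\gamma_j\sqrt{\ell_i}\to0$ by dominated convergence. So $u_r(q)\geq2^r\rho_{j_0+1}$ if $j_0$ is large enough, which proves the base case.

Now let $j>j_0$, and write $n=n_j$, $R=R_{j-1}$ and $L=L_j$. Nothing is discarded strictly between steps $n_{j-1}$ and $n$. So, by~\eqref{eq:large}, we can apply Claim~\ref{claim:step} $\ell_j$ times to see that $v_n$ is $(\rho_j,\ell_j,R-2L)$-large. As $2^nL\geq1$, there is an integer $q=2^n(\frac12+y)$ with $R-5L\leq y\leq R-4L$, and it satisfies $v_n(q)\geq2^n\rho_j(1-2e^{-2})\geq g_n$. Hence step $n$ succeeds, and $|\cD_n|\geq2^n(\frac12+R-5L)$.

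Finally, take an integer $q=2^n(\frac12+y)$ with $|y|\leq R-6L=R_j$. Then $|\cD_n|-q\geq2^nL\geq2^n\rho_j$, so~\eqref{eq:u} gives $u_n(q)\geq2^n\psi_{\rho_j,\ell_j,R-2L}(y)$. For $0<\rho\leq\rho_j$ we have
$$\frac{\partial}{\partial\rho}\psi_{\rho,\ell_j,R-2L}(y)=1-(1+s_-)e^{-s_-}-(1+s_+)e^{-s_+}>0,\qquad\text{where }s_\pm=\frac{R-2L\pm y}{\rho\sqrt{\ell_j}}\geq4.$$
So the lower bound remains valid when $\rho_j$ is replaced by $\rho_{j+1}$. It also remains valid when we then increase $\ell_j$ to $\ell_{j+1}$ and decrease $R-2L$ to $R_j$. This completes the induction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

We have determined which lower bounds on the numbers $f_n(\cF)$ can be met by an antichain. A different question is which sequences are \emph{equal} to $(f_n(\cF))$ for some antichain, that is, how many members an antichain can have with each given largest element. For instance, $(0,0,3,3,\dots)$ is attained by the two-element subsets of $[3]$, but no antichain has three members with largest element $3$. It would be interesting to find an exact answer to this question as well.

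One can also ask for an analogue of Theorem~\ref{thm:main} for families with no chain of $k+1$ sets. Such a family is a union of $k$ antichains, but replacing each of them by some $\cF(b)$ need not keep them disjoint. Is every such family matched or beaten, for all $n$, by a union of $k$ families each of which is $\{\emptyset\}$ or has the form $\cF(b)$?

\end{document}
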